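\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exa}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\FFF}{\mathbb{F}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\FFFF}{\mathcal F}
\newcommand{\OOO}{\mathcal O}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\redim}{redim}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\grk}{grk}
\DeclareMathOperator{\tdeg}{tdeg}
\DeclareMathOperator{\Chr}{char}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
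\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ini}{in}
\newcommand{\dashto}{\dashrightarrow}

\begin{document}
\title[The Central Extension Theorem for Algebraic Groups]{The Central Extension Theorem for the Essential Dimension of Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend L\"otscher's central extension theorem from finite groups to all affine algebraic groups in characteristic zero. In positive characteristic the result covers, besides the semi-faithful finite groups, all connected reductive groups outside their torsion primes. The rank of the center has to be replaced by an invariant of the diagonalizable subgroups of the generic inner form. The proof multihomogenizes the flag minors of a frame. We give applications to $\SL_n/\mu_m$, to $\PGL_p$ and to the exceptional groups. Finally we show that without semi-faithfulness the theorem for finite groups fails in every positive characteristic, by an arbitrarily large amount.
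\end{abstract}

\maketitle

\section{Introduction}
We fix a field $k$, and all other fields contain $k$. An algebraic group is an affine group scheme of finite type over a field. It need not be smooth or connected, and subgroups and stabilizers are meant as schemes. A group is diagonalizable if it is a subgroup of a split torus; its character group is written $X(\cdot)$. Varieties are integral and torsors are taken in the fppf topology. The letter $G$ stands for an algebraic group over $k$.

Essential dimension goes back to Buhler and Reichstein \cite{BR}. We use it in the form given in \cite{BF}.
\begin{defn}
The \emph{essential dimension} of a $G$-torsor over a field $L$ is the least transcendence degree over $k$ of a subfield of $L$ to which it descends. Its maximum over all fields and all torsors is denoted by $\edim_k G$.
\end{defn}

Choose a representation $V$ of $G$ with $\dim V>\dim G$ which has a dense open subset that is a $G$-torsor over a variety $Y$. The generic fiber $E_\gen$ of this torsor is a \emph{generic torsor}. It is defined over the infinite field $K=k(Y)$. Every $G$-torsor over an infinite field $L$ is the fiber over an $L$-point of any prescribed dense open subset of $Y$, and the essential dimension of $E_\gen$ equals $\edim_k G$, see \cite[sections 4 and 6]{BF}. The automorphism group
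$$G_\gen:=\Aut(E_\gen)$$
is an inner form of $G$ over $K$, which we call the \emph{generic form}.

For a diagonalizable group $D$ let $\tau(D)$ be the least number of generators of the torsion subgroup of $X(D)$. For finite $D$ this is the usual rank $\rank D$.
\begin{defn}
The \emph{generic rank} $\grk_k G$ is the maximum of $\tau(D)$, where $D$ runs over the diagonalizable subgroups of $G_\gen$ of largest dimension.
\end{defn}
\begin{defn}
\label{def:adm}
The group $G$ is \emph{admissible} if it satisfies one of the following conditions.
\begin{enumerate}
\item[(A)] The group $G_\gen$ has no nontrivial unipotent subgroup.
\item[(B)] The group $G$ is smooth, and $k$ is perfect or $G^0$ is reductive. If $\Chr k=p>0$, then $p$ is not a torsion prime of $G^0/R_u(G^0)$ and $(G/G^0)(\bar k)$ has no nontrivial normal $p$-subgroup.
\end{enumerate}
\end{defn}
Neither definition depends on $V$ (Lemma \ref{le:spec}). In characteristic zero every algebraic group is admissible. For a finite group the generic rank is the rank of the $k$-center $Z(G,k)$, the largest central diagonalizable subgroup. A finite group is admissible exactly if it is \emph{semi-faithful} in the sense of \cite{Lo}, that is, if it has no nontrivial normal $p$-subgroup for $p=\Chr k>0$ (Lemma \ref{le:finite}).
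\medskip

Let $H$ be a central diagonalizable subgroup of $G$ all of whose characters extend to $G$. For finite $G$ the relation between $\edim_k G$ and $\edim_k G/H$ was first studied in \cite[Theorem 5.3]{BR}, and then by Kang \cite{Ka}, by Brosnan, Reichstein and Vistoli \cite{BRV} and by Kraft, L\"otscher and Schwarz \cite{KLS}. L\"otscher \cite[section 6]{Lo} proved for all semi-faithful finite groups that
\begin{equation}
\label{eq:old}
\edim_k G-\rank Z(G,k)=\edim_k G/H-\rank Z(G/H,k).
\end{equation}
His method of multihomogenization is developed further, also for algebraic groups, in \cite{Lo2}. However, \eqref{eq:old} is false for algebraic groups in general. Over $k=\CCC$ every algebra of degree $3$ is a symbol algebra $(a,b)_3$. Together with a square class $(c)$ it descends to $k(a^4c^3,b)$. Hence $\PGL_3\times\mu_2$ and $\PGL_3$ both have essential dimension $2$. Our main result, Theorem \ref{th:main}, says that
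\begin{equation}
\label{eq:new}
\edim_k G-\grk_k G=\edim_k G/H-\grk_k G/H
\end{equation}
holds for every admissible algebraic group. For finite groups this is \eqref{eq:old}.
\medskip

In section \ref{sec:twist} we introduce the reduced essential dimension $\redim_k G$, in which parameters coming from Kummer theory are not counted. Sections \ref{sec:mhom} and \ref{sec:unip} prove the formula $\edim_k G=\redim_k G+\grk_k G$ for admissible groups (Theorem \ref{th:split}). For the lower bound we twist $E_\gen$ by a generic torsor under a diagonalizable subgroup of $G_\gen$. Twists of this kind, studied by means of valuations, underlie the lower bounds of Gille and Reichstein \cite{GR} and Ofek's comparison of a reductive group with the centralizer of a diagonalizable subgroup \cite{Of}. A $p$-local counterpart of the diagonalizable subgroups of $G_\gen$ occurs in a conjecture of Gu, Ofek and Yu \cite[Conjecture 4.7]{GOY}. The main difficulty is that the multihomogenization of a generically free covariant need not be generically free. We therefore multihomogenize the flag minors of a frame, after which the stabilizers are always unipotent.

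Section \ref{sec:cent} contains the central extension theorem and a formula for products with diagonalizable groups. In section \ref{sec:simple} we apply these to simple groups in characteristic zero. We obtain $\edim_k \SL_n/\mu_m=\edim_k\GL_n/\mu_m+1$ if $m>1$ and $n/m$ have the same prime divisors, and $\edim_k (E_8\times A)=\edim_k E_8+\rank A$ for every finite diagonalizable group $A$. We do not compute the generic rank of every group. For $\PGL_p$ this turns out to be equivalent to the cyclicity problem for algebras of degree $p$.

In section \ref{sec:wild} we ask whether admissibility can be dropped. The answer is negative in every positive characteristic, already for finite groups (Theorem \ref{th:wild}).

\section{Twisting by torsors}
\label{sec:twist}
For a prime $\ell$ and a diagonalizable group $D$ let $\tau_\ell(D)$ be the rank of the $\ell$-primary torsion subgroup of $X(D)$, so that $\tau=\max_\ell\tau_\ell$. We define $\grk_{k,\ell}G$ like $\grk_k G$, with $\tau_\ell$ in place of $\tau$. The following properties are read off from the character groups.
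\begin{enumerate}
\item[(T1)] If $D$ is a quotient of $D'$, or a subgroup of $D'$ of the same dimension, then $\tau_\ell(D)\le\tau_\ell(D')$ for all $\ell$.
\item[(T2)] If $D$ has codimension $s$ in a split torus, then $\tau(D)\le s$.
\end{enumerate}
By Kummer theory a $D$-torsor is given by $\tau(D)$ parameters.

Let $E$ be a $G$-torsor over $L$. By an \emph{action} of $D$ on $E$ we mean a homomorphism $D_L\to\Aut(E)$. If $Q$ is a $D$-torsor over $L$, the contracted product $Q*E:=Q\times^D E$ is again a $G$-torsor. As $D$ is commutative, it acts on $Q*E$, with the same kernel as on $E$. For a homomorphism $f\colon G\to G'$ we write $f_*E$ for the induced $G'$-torsor. Then $f_*(Q*E)\simeq Q*f_*E$.

\begin{defn}
The \emph{reduced essential dimension} $\redim_k E$ is the least transcendence degree over $k$ of a subfield $L_1\subseteq L$ such that
$$E\simeq Q*(E_1)_L,$$
where $E_1$ is a $G$-torsor over $L_1$ with an action of some diagonalizable group $D$, and $Q$ is a $D$-torsor over $L$. Its maximum over all $L$ and $E$ is denoted by $\redim_k G$.
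\end{defn}

\begin{lem}
\label{le:spec}
\begin{enumerate}
\item[(a)] $\redim_k G=\redim_k E_\gen$.
\item[(b)] Let $f\colon G\to G'$ induce a surjection $H^1(L,G)\to H^1(L,G')$ for every field $L$. A diagonalizable group embeds into $\Aut(f_*E_\gen)$ if and only if it embeds into $\Aut(E')$ for all $G'$-torsors $E'$ over infinite fields. Likewise $\Aut(f_*E_\gen)$ has a nontrivial unipotent subgroup if and only if all these groups $\Aut(E')$ have one.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $E_\gen\simeq Q*(E_1)_K$ with $E_1$ defined over $K_1\subseteq K$. The torsor $E_1$ and the action of $D$ on it extend over a variety $Y_1$ with function field $K_1$. After shrinking $Y$ we have a morphism $Y\to Y_1$, and $Q$ and the isomorphism extend over $Y$. The fiber over $y\in Y(L)$ then has a presentation of the required kind, where $L_1$ is the residue field of the image of $y$ in $Y_1$. This covers all torsors over infinite fields. Torsors over finite fields have reduced essential dimension $0$.

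(b) An embedding into $\Aut(f_*E_\gen)$ extends to a closed immersion of group schemes over a dense open subset of $Y$. A nontrivial unipotent subgroup, together with an embedding of it into a unitriangular group, also extends over a dense open subset, with nontrivial fibers. Every $E'$ is induced from a fiber over a point of this subset. The converse implications hold because $K$ is infinite.
\end{proof}
Part (b) for $f=\mathrm{id}$ shows that the generic ranks and condition (A) do not depend on $V$. For general $f$ it shows that they can be determined for $G'$ from the group $\Aut(f_*E_\gen)$.

\begin{lem}
\label{le:finite}
Let $G$ be a finite constant group. Then $\grk_k G=\rank Z(G,k)$, and each of {\rm(A)} and {\rm(B)} is equivalent to semi-faithfulness.
\end{lem}
\begin{proof}
The absolute Galois group of $K$ acts on $G_\gen(K_\sep)=G$ by conjugation, through the Galois group $G$ of $k(V)/K$. So the subgroups of $G_\gen$ correspond to the normal subgroups of $G$. This gives the claim about (A), and the claim about (B) is the definition. A diagonalizable subgroup of $G_\gen$ becomes constant over $Kk_\sep$. Since $k_\sep(V)/Kk_\sep$ still has Galois group $G$, such a subgroup is central. It lies in $Z(G,k)$, because $k$ and $K$ have the same roots of unity.
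\end{proof}

\section{Multihomogenization of frames}
\label{sec:mhom}
\subsection{Initial forms}
Let $R$ be a $\ZZZ^n$-graded $k$-algebra which is a domain, with field of fractions $\Omega$. Order $\ZZZ^n$ lexicographically. For a $k$-vector space $N$ and $0\ne w\in R\otimes N$ let $\ini(w)$ be the lowest nonzero homogeneous component of $w$, and let $\nu(w)$ be its degree. We extend this to $\Omega\otimes N$ by
$$\ini(w/b)=\ini(w)/\ini(b),\qquad \nu(w/b)=\nu(w)-\nu(b)\qquad(0\neq b\in R).$$
Then $\nu$ is a valuation on $\Omega$. Let $\OOO$ be its ring. The residue field is identified with the subfield of $\Omega$ formed by the quotients of homogeneous elements of equal degree. If $\nu(w)=0$, then the residue class of $w$ is $\ini(w)$. With respect to a basis of $N$, each coordinate of $\ini(w)$ is either zero or the initial form of the same coordinate of $w$.

Part (a) of the next lemma is the dimension estimate of \cite[section 2]{Lo}. Part (b) takes the place of the irreducibility argument used there to preserve faithfulness.
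\begin{lem}
\label{le:ini}
\begin{enumerate}
\item[(a)] Let $a_1,\dots,a_s\in\Omega^*$. If their initial forms are algebraically independent over $k$, then so are $a_1,\dots,a_s$.
\item[(b)] Let $W$ be a $k$-vector space, let $f_1,\dots,f_d$ be a basis of $\Omega\otimes W$, and put $w_j=f_1\wedge\dots\wedge f_j$. Then the stabilizer of $(\ini(w_1),\dots,\ini(w_d))$ in $\GL(W)_\Omega$ is unipotent.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $P$ be a nonzero polynomial over $k$. Give the $i$-th variable the weight $\nu(a_i)$, and let $P_0$ be the part of $P$ of lowest weight, say of weight $m$. The element $b=P_0(\ini (a_1),\dots,\ini (a_s))$ is a nonzero homogeneous fraction, so $\nu(b)=m$. Since $\nu(P(a_1,\dots,a_s)-b)>m$, we get $P(a_1,\dots,a_s)\ne0$.

(b) There is a basis $f'_1,\dots,f'_d$ of the $\OOO$-module $\OOO\otimes W$ which spans the same flag as $f_1,\dots,f_d$. Indeed, divide $f_1$ by a coordinate of least valuation, pass to the free quotient by the resulting vector, and continue by induction. The residue classes $e_i=\ini(f'_i)$ form a basis, and $\ini(f_1'\wedge\dots\wedge f_j')=e_1\wedge\dots\wedge e_j$. As $w_j$ is a scalar multiple of $f_1'\wedge\dots\wedge f_j'$, its initial form is a nonzero multiple of $e_1\wedge\dots\wedge e_j$. The stabilizer in question is therefore the unitriangular group of the basis $e_1,\dots,e_d$.
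\end{proof}

\subsection{The lower bound}
\begin{prop}
\label{pr:lower}
If $G$ satisfies {\rm(A)}, then $\edim_k G\ge\redim_k G+\grk_k G$.
\end{prop}
\begin{proof}
Write $E=E_\gen$. Let $D\subseteq G_\gen$ be a diagonalizable subgroup of largest dimension with $\tau(D)=\grk_kG$, and embed $D$ into $T=\Gm^n$. The $K$-scheme
$$\FFFF=T_K\times^D E=\spec R$$
is homogeneous under $(G\times T)_K$. It is a $G$-torsor over $(T/D)_K$, with fiber $E$ over the unit element. The ring $K[E]$ is contained in $k(V)$, so $R\subseteq K[E]\otimes_k k[T]$ is a domain. It is graded by $X(T)=\ZZZ^n$, and $G$ preserves the grading. The nonzero homogeneous elements of $R^G=K[T/D]$ are units.

\emph{Step 1: a multihomogeneous map.} Let $F$ be the generic fiber of $\FFFF\to (T/D)_K$. This is a $G$-torsor over $L=K(T/D)$. It descends to a torsor $F_0$ over a subfield $L_0\subseteq L$ with $\tdeg_kL_0\le\edim_kG$, and
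$$L_0[F_0]\subseteq L[F]=R\otimes_{R^G}L\subseteq\Omega.$$
Let $W$ be a faithful representation of $G$, of dimension $d$. By descent the free module $L_0[F_0]\otimes W$ has a basis $f_1,\dots,f_d$ consisting of $G$-invariant elements. Put $w_j=f_1\wedge\dots\wedge f_j$. Each $w_j$ is the quotient of an element of $(R\otimes\Lambda^jW)^G$ by an element of $R^G$. Hence $\ini(w_j)$ is a homogeneous element of $(R\otimes\Lambda^jW)^G$. Let $T$ act on $\Lambda^jW$ through the character $\nu(w_j)$. We obtain a $G\times T$-equivariant $k$-morphism
$$\psi=(\ini (w_1),\dots,\ini (w_d))\colon\FFFF\to\AAA\Big(\bigoplus_{j=1}^d\Lambda^jW\Big).$$
Let $X$ be the closure of its image. The coordinates of the $w_j$ lie in $L_0[F_0]$, which has transcendence degree $\tdeg_kL_0+\dim G$ over $k$. So Lemma \ref{le:ini}(a) gives
\begin{equation}
\label{eq:dimX}
\dim X\le\edim_kG+\dim G.
\end{equation}

\emph{Step 2: the stabilizers.} Since $\FFFF$ is homogeneous, the stabilizers in $G$ of the points $\psi(x)$, for field-valued points $x$ of $\FFFF$, become conjugate over a common extension field. By Lemma \ref{le:ini}(b) they are unipotent. Let $N\subseteq\Aut(E)$ be the subgroup of automorphisms $a$ with $\psi|_E\circ a=\psi|_E$. Over a field where $E$ has a point $x$, the group $N$ is isomorphic to the stabilizer of $\psi(x)$. Thus $N$ is a unipotent subgroup of $G_\gen$, and it is trivial by (A). Hence all these stabilizers are trivial.

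\emph{Step 3: the generic orbit.} A reduced algebraic stack of finite type over $k$ has a dense open substack which is a gerbe \cite[Tag 06RC]{SP}. Applied to $[X/(G\times T)]$, this yields a stable dense open subset $X'\subseteq X$ and a faithfully flat invariant morphism $X'\to Y_1$ onto a variety, whose fibers are homogeneous under $G\times T$. The open subset $\psi^{-1}(X')$ is nonempty and stable, so it equals $\FFFF$. The invariant dominant morphism $\FFFF\to Y_1$ factors through $\spec K$. It therefore embeds $K_1:=k(Y_1)$ into $K$.

Let $O$ be the generic fiber of $X'\to Y_1$. Then $\psi$ induces an equivariant $K$-morphism $\FFFF\to O_K$. By Step 2 the group $G$ acts freely on $O$. The quotient $O/G$ is homogeneous under $T_{K_1}$, so it is a torsor under $T/D_1$ for some subgroup $D_1\subseteq T$. By Hilbert's Theorem 90 we may identify $O/G$ with $(T/D_1)_{K_1}$. Let $E_1\subseteq O$ be the fiber over the unit element. It is a $G$-torsor over $K_1$ with an action of $D_1$, and $O=T_{K_1}\times^{D_1}E_1$. With $s=\dim T/D_1$, inequality \eqref{eq:dimX} becomes
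\begin{equation}
\label{eq:K1}
\tdeg_kK_1+s\le\edim_kG.
\end{equation}

Dividing $\FFFF\to O_K$ by $G$ we get a $T$-equivariant morphism $(T/D)_K\to(T/D_1)_K$. In particular $D\subseteq D_1$. Let $z$ be the image of the unit element, and let $Q$ be the fiber of $T\to T/D_1$ over $z$. Then $\psi$ restricts to a $D$-equivariant morphism of $G$-torsors
$$E\to Q*(E_1)_K,$$
which is necessarily an isomorphism. By Lemma \ref{le:spec}(a) we conclude that $\redim_kG\le\tdeg_kK_1$.

The isomorphism also extends the action of $D$ on $E$ to $D_1$. The image $D'$ of $D_1$ in $G_\gen$ is diagonalizable and contains $D$, so $\dim D'=\dim D$. Now (T1) and (T2) give $\tau(D)\le\tau(D')\le\tau(D_1)\le s$. Together with \eqref{eq:K1} this proves the proposition.
\end{proof}

\subsection{The upper bound}
A cocharacter $\lambda$ of an algebraic group over a field defines a centralizer $Z(\lambda)$, connected unipotent subgroups $U(\pm\lambda)$, and a subgroup $P(\lambda)=Z(\lambda)\ltimes U(\lambda)$. Multiplication maps $U(-\lambda)\times P(\lambda)$ isomorphically onto an open subscheme. All these subgroups are smooth if the ambient group is smooth. See \cite[section 2.1]{CGP}.

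\begin{lem}
\label{le:tori}
If $G$ satisfies {\rm(A)}, then every cocharacter $\lambda$ of $G_\gen$ comes from a central cocharacter of $G$.
\end{lem}
\begin{proof}
The groups $U(\pm\lambda)$ are trivial, so $Z(\lambda)$ is open and $\lambda$ is central in $G_\gen^0$. Pulling back to $E_\gen$ we may view $\lambda$ as a family of cocharacters of $G$, parametrized by $E_\gen$ and equivariant for conjugation. At the generic point it is a $k(V)$-homomorphism from $\Gm$ to the largest subgroup $Z$ of multiplicative type of the center of $G^0$. The scheme $\Hom(\Gm,Z)$ is \'etale over $k$, and $k$ is algebraically closed in $k(V)$. So the family is constant and defined over $k$. By equivariance its value is central in $G$.
\end{proof}

\begin{prop}
\label{pr:upper}
If $G$ satisfies {\rm(A)}, then $\edim_k G\le\redim_k G+\grk_k G$.
\end{prop}
\begin{proof}
Write $E_\gen\simeq Q*(E_1)_K$, where $Q$ is a $D$-torsor and $E_1$ is defined over a field $K_1$ of transcendence degree $\redim_kG$. Let $S$ be the largest central split torus of $G$. Replace $D$ by the image of $D\times S$ in $\Aut(E_1)$, and $Q$ by the induced torsor. Then $D$ embeds into $G_\gen$, where it has largest dimension by Lemma \ref{le:tori}. Hence $\tau(D)\le\grk_kG$. The torsor $Q$, and with it $E_\gen$, descends to a subfield of $K$ generated over $K_1$ by $\tau(D)$ elements.
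\end{proof}

\section{Unipotent subgroups of the generic form}
\label{sec:unip}
The aim of this section is the following result.
\begin{theorem}
\label{th:split}
For every admissible algebraic group $G$ we have
$$\edim_kG=\redim_kG+\grk_kG.$$
\end{theorem}
Under condition (A) this has just been proved. We shall reduce (B) to (A) by means of homomorphisms which change none of the three numbers.

\subsection{Neutral homomorphisms}
\begin{defn}
A homomorphism $f\colon G\to G'$ with unipotent kernel is \emph{neutral} if the following holds over every field $L$.
\begin{enumerate}
\item[(i)] The map $H^1(L,G)\to H^1(L,G')$ is bijective.
\item[(ii)] Every $G'$-torsor with an action of a diagonalizable group $D$ is equivariantly isomorphic to $f_*E$, for some $G$-torsor $E$ with an action of $D$.
\end{enumerate}
\end{defn}
\begin{lem}
\label{le:neutral}
If $f\colon G\to G'$ is neutral, then each of $\edim_k$, $\redim_k$ and $\grk_k$ takes the same value on $G$ and on $G'$.
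\end{lem}
\begin{proof}
For $\edim_k$ this follows from (i). Clearly $\redim_kf_*E\le\redim_kE$. Conversely, if $f_*E\simeq Q*(E_1')_L$, lift $E_1'$ to $E_1$ by (ii). Then $E\simeq Q*(E_1)_L$ by (i).

The kernel of $\Aut(E)\to\Aut(f_*E)$ is unipotent, so a diagonalizable subgroup of $\Aut(E)$ embeds into $\Aut(f_*E)$. By (ii) and (i) a diagonalizable subgroup of $\Aut(f_*E)$ also embeds into $\Aut(E)$. Lemma \ref{le:spec}(b) now gives $\grk_kG=\grk_kG'$.
\end{proof}

\begin{lem}
\label{le:radical}
Let $G$ be smooth. Let $U\subseteq G$ have a filtration by normal subgroups of $G$ whose successive quotients are commutative split unipotent groups. Then $G\to G/U$ is neutral.
\end{lem}
\begin{proof}
By induction we may assume that $U$ is commutative. A twist $U'$ of $U$ by a torsor under $G$ or $G/U$ becomes isomorphic to $U$ over a separable extension, so it is split \cite[Theorem B.3.4]{CGP}. Hence $H^1(L,U')=H^2(L,U')=0$, which implies (i) by \cite[I.5.5 and I.5.6]{Se}. For a $G$-torsor $E$, the group $\Aut(E)$ is an extension of $\Aut(E/U)$ by such a twist. An extension of a diagonalizable group by a split unipotent group is a semidirect product \cite[Exp.~XVII, 5.1.1]{SGA}. This gives (ii).
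\end{proof}

\begin{lem}
\label{le:levi}
Let $G$ be smooth with $G^0$ reductive, and assume that $G^0_\gen$ has a noncentral cocharacter. Then $G^0$ has a noncentral cocharacter $\mu$ such that the subgroups $M=Z(\mu)$ and $P=P(\mu)$ of $G$ satisfy $G=G^0M$, and both $P\to G$ and $P\to M$ are neutral.
\end{lem}
\begin{proof}
The cocharacters of $G^0$ form a smooth $k$-scheme, whose geometric connected components are the $G^0$-orbits \cite[Exp.~XI, sections 4 and 5]{SGA}. The given cocharacter is a $G$-equivariant rational map from $V$ to this scheme. As $V$ is geometrically irreducible, the map takes values in a single $G^0$-orbit $O$, which is defined over $k$ and stable under $G$.

For every $G$-torsor $E$ over a field $L$ the twist ${}^EO$ has an $L$-point. For infinite $L$ this holds because ${}^EO$ receives a rational map from the vector space ${}^EV$. For finite $L$ it is Lang's theorem. In particular we may choose $\mu\in O(k)$. Then $\mu$ is noncentral in $G^0$, and $O=G/M$ and $G=G^0M$. The map $P\to M$ is neutral by Lemma \ref{le:radical}, applied to the filtration of $U(\mu)$ by the weights of $\mu$.

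Now consider $P\to G$. The variety $E/P$ parametrizes the parabolic subgroups of $\Aut(E)^0$ of a fixed type. It has an $L$-point, since $E/M={}^EO$ has one. Parabolic $L$-subgroups of the same type are conjugate over $L$ \cite[Theorem 20.9]{Bo}. So the $L$-points of $E/P$ form a single orbit under $\Aut(E)(L)$. This is (i).

For (ii) let $D\subseteq T=\Gm^n$ act on $E$, and let $Q$ be the generic fiber of $T\to T/D$. By (i) the variety $(Q*E)/P$ has a point over $L(T/D)$. Such a point is a rational map $\AAA^n_L\dashto E/P$ which is equivariant for a diagonal action of $D$ on $\AAA^n$. We now use the going-down argument of Koll\'ar and Szab\'o \cite[Appendix]{RY}. Since $E/P$ is complete, the map restricts to an equivariant rational map on a coordinate hyperplane. After $n$ such restrictions we obtain an $L$-point of $E/P$ fixed by $D$. Its preimage in $E$ is a $D$-stable $P$-torsor which induces $E$.
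\end{proof}

\subsection{Anisotropic groups}
The \emph{torsion primes} of a connected reductive group \cite{St} are the prime divisors of the order of the fundamental group of its derived group, together with the following primes for each simple factor: $2$ for $B_n$ $(n\ge3)$, $D_n$ $(n\ge4)$ and $G_2$; $2,3$ for $F_4$, $E_6$, $E_7$; and $2,3,5$ for $E_8$. A torsion prime of a Levi subgroup is a torsion prime of the whole group. The next lemma is essentially classical. We include a proof because we need it for subgroups which are not smooth.

\begin{lem}
\label{le:aniso}
Let $B$ be an anisotropic connected semisimple group over a field $L$ whose characteristic is not a torsion prime of $B$. Then $B$ has no nontrivial unipotent subgroup.
\end{lem}
\begin{proof}
Let $U\ne1$ be such a subgroup. In characteristic zero $\Lie U$ contains a nonzero nilpotent element, and $B$ is isotropic by the Jacobson--Morozov theorem. So let $\Chr L=p>0$. Passing to the center of $U$, and to its Frobenius kernel if that is nontrivial, we may assume that $U$ is finite and commutative. The simply connected cover of $B$ has degree prime to $p$. Therefore the preimage of $U$ in this cover is commutative, with $p$-primary part isomorphic to $U$. The cover is a product of Weil restrictions of anisotropic absolutely almost simple groups. Projecting to a factor and replacing $L$ by its field of definition, we may assume that $B$ is simply connected and absolutely almost simple.

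In types $A$, $C$ and $G_2$ the group $B$ lies in the unit group of an associative algebra $\mathcal A$. For inner type $A$ this is a division algebra. Otherwise $B$ lies in the unitary group of an anisotropic involution $\sigma$ on $\mathcal A$; in type $G_2$ we take the involution adjoint to the norm form of the octonion division algebra. Let $J\subseteq\mathcal A$ be the smallest subspace with $U\subseteq1+J$. It is nonzero and nilpotent, and it is stable under $\sigma$ when $\sigma$ is present. Take $x\ne0$ in the last nonzero power of $J$. Then $x^2=0$, respectively $\sigma(x)x=0$, which is a contradiction.

In the remaining types $p$ is very good for $B$. In this case every nonzero nilpotent element of $\Lie B$ has an associated cocharacter defined over $L$ \cite[Theorem 26]{Mc}. So $\Lie B$ contains no such element, and $U$ is \'etale. The finite $p$-group $U(L_\sep)$ lies in the unipotent radical $U'$ of a Borel subgroup over $\bar L$, see \cite{BT}. There is a Springer isomorphism over $L$ from the unipotent variety to the nilpotent variety, and it maps $U'$ onto $\Lie U'$, see \cite[section 1 and Theorem E]{MT}. The image of $U(L_\sep)$ spans a nonzero Galois-stable subspace consisting of nilpotent elements. It contains a nonzero element defined over $L$, which is again a contradiction.
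\end{proof}

\begin{proof}[Proof of Theorem \ref{th:split}]
By Propositions \ref{pr:lower} and \ref{pr:upper} we may assume (B). We use induction on $\dim G$ and Lemma \ref{le:neutral}. If $G^0$ is not reductive, then $k$ is perfect and Lemma \ref{le:radical} applies to the derived series of $R_u(G^0)$. We may then replace $G$ by $G/R_u(G^0)$. If $G^0$ is reductive and $G_\gen^0$ has a noncentral cocharacter, we may replace $G$ by the group $M$ of Lemma \ref{le:levi}. It satisfies (B), because $M^0$ is a proper Levi subgroup of $G^0$ and $M/M^0=G/G^0$.

In the remaining case $G^0$ is reductive and the derived group $B$ of $G^0_\gen$ is anisotropic. Let $U\subseteq G_\gen$ be unipotent. The torsor $E_\gen/G^0$ stays connected over $Kk_\sep$. As in Lemma \ref{le:finite}, the image of $U$ in $G_\gen/G_\gen^0$ thus corresponds to a unipotent normal subgroup of $(G/G^0)(\bar k)$, which is trivial. Since $G_\gen^0/B$ is a torus, it follows that $U\subseteq B$. By Lemma \ref{le:aniso} we have $U=1$. So $G$ satisfies (A).
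\end{proof}

\section{The central extension theorem}
\label{sec:cent}
\begin{theorem}
\label{th:main}
Let $G$ be an admissible algebraic group, for instance any affine algebraic group over a field of characteristic zero. Let $H\subseteq G$ be a central diagonalizable subgroup such that every character of $H$ extends to $G$. Then $G/H$ is admissible and
$$\edim_kG-\grk_kG=\edim_kG/H-\grk_kG/H.$$
\end{theorem}
\begin{rem}
In \cite[section 6]{Lo} the group $G$ is finite and semi-faithful, and $H$ embeds into a direct factor $H'$ of $G/[G,G]$ such that $k$ contains a primitive root of unity of order $\exp H'$. Then $H'$ is diagonalizable, so the characters of $H$ extend to $H'$ and to $G$. By Lemma \ref{le:finite} that theorem is a special case of Theorem \ref{th:main}. The condition on the characters cannot be omitted. For the quaternion group of order $8$ and its center, the two sides over $\CCC$ are $1$ and $0$.
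\end{rem}

The following statement needs no admissibility.
\begin{prop}
\label{pr:inv}
Let $G$ be any algebraic group, and let $H$ be a central diagonalizable subgroup whose characters extend to $G$. Then $\redim_kG=\redim_kG/H$.
\end{prop}
\begin{proof}
There is a homomorphism $\chi$ from $G$ to a split torus $T$ which is injective on $H$. Put $\bar G=G/H$ and $\bar T=T/\chi(H)$. Then $G=\bar G\times_{\bar T}T$. Twisting by a $G$-torsor $E$ gives
\begin{equation}
\label{eq:fiber}
\Aut(E)=\Aut(E/H)\times_{\bar T}T.
\end{equation}
By Hilbert's Theorem 90 every $\bar G$-torsor $\bar E$ has an equivariant map to $\bar T$. So it lifts to the $G$-torsor $\bar E\times_{\bar T}T$. It therefore suffices to prove $\redim_kE=\redim_kE/H$ for every $G$-torsor $E$ over a field $L$. The inequality $\ge$ is clear.

Let $E/H\simeq\bar Q*(\bar E_1)_L$, where $\bar E_1$ is defined over $L_1$ and $\bar Q$ is a torsor under a diagonalizable group $\bar D$. Lift $\bar E_1$ to a $G$-torsor $E_1$ over $L_1$. The group $D=\bar D\times_{\bar T}T$ is diagonalizable, and it acts on $E_1$ by \eqref{eq:fiber}. As above, $\bar Q$ lifts to a $D$-torsor $Q$. Now $E$ and $Q*(E_1)_L$ induce the same $\bar G$-torsor. Since $H$ is central, they differ by an $H$-torsor. Since $H\subseteq D$, this torsor can be absorbed into $Q$. Hence $\redim_kE\le\tdeg_kL_1$.
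\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Theorem \ref{th:split} and Proposition \ref{pr:inv} we only have to show that $G/H$ is admissible. Suppose that $G$ satisfies (A). A unipotent subgroup of $\Aut(E_\gen/H)$ maps trivially to $\bar T$. By \eqref{eq:fiber} it lifts to $G_\gen$, so it is trivial. By Lemma \ref{le:spec}(b) the group $G/H$ satisfies (A).

Suppose that $G$ satisfies (B). Then $G/H$ is smooth, and its identity component is reductive if $G^0$ is. The reductive quotients of $G^0$ and $(G/H)^0$ have isomorphic derived groups, since $\chi$ is injective on $H$ and trivial on commutators and on $R_u(G^0)$. If $\Chr k=p>0$, the component group of $G/H$ is the quotient of that of $G$ by a central subgroup of order prime to $p$. A normal $p$-subgroup of the former therefore lifts to a normal $p$-subgroup of the latter. So $G/H$ satisfies (B).
\end{proof}

The next corollary has no hypothesis on characters.
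\begin{cor}
\label{cor:isocl}
Let $G\subseteq G'$ be admissible groups with $G'=G\cdot Z$, where $Z$ is a central diagonalizable subgroup of $G'$. Then
$$\edim_kG-\grk_kG=\edim_kG'-\grk_kG'.$$
\end{cor}
\begin{proof}
Both groups are quotients of $G\times Z$ by central subgroups on which the projection to $Z$ is injective. Apply Proposition \ref{pr:inv} twice, and then Theorem \ref{th:split}.
\end{proof}

\begin{cor}
\label{cor:prod}
Let $G$ be admissible, and let $A$ be a finite diagonalizable group of order invertible in $k$. Then
$$\edim_k(G\times A)=\edim_kG-\grk_kG+\max_\ell\big(\grk_{k,\ell}G+\tau_\ell(A)\big).$$
\end{cor}
\begin{proof}
We have $(G\times A)_\gen=\Aut(E)\times A$, where $E$ is the $G$-torsor induced by a generic $G\times A$-torsor. Lemma \ref{le:spec}(b) applies to the projection $G\times A\to G$. It shows that (A) passes from $G$ to $G\times A$; for (B) this is clear. Every diagonalizable subgroup of $\Aut(E)\times A$ lies in one of the form $D\times A$. By (T1) and the same lemma, the maximum in the formula equals $\grk_k(G\times A)$. Now take $H=A$ in Theorem \ref{th:main}.
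\end{proof}

\section{Simple groups}
\label{sec:simple}
In this section $\Chr k=0$. We begin with an observation on a central division algebra $\mathcal A$ of degree $n$, which is valid in every characteristic. A diagonalizable subgroup $D\subseteq\PGL_1(\mathcal A)$ defines a grading of $\mathcal A$ by $X(D)$. The support of the grading is finite, closed under addition and generates $X(D)$, so it equals $X(D)$. Multiplication by homogeneous elements shows that all components have the same dimension. In particular $D$ is finite, of order dividing $n^2$.

For $m\mid n$, the torsors under $\GL_n/\mu_m$ correspond to the central simple algebras of degree $n$ and exponent dividing $m$. The analogue of the following result for essential $p$-dimension is due to Chernousov and Merkurjev \cite{CM}.
\begin{prop}
Let $m>1$ be a divisor of $n$ such that $m$ and $n/m$ have the same prime divisors. Then
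$$\edim_k\SL_n/\mu_m=\edim_k\GL_n/\mu_m+1.$$
\end{prop}
\begin{proof}
Call the two groups $G$ and $G'$, and let $Z=\mu_n/\mu_m$. By Corollary \ref{cor:isocl} we must show that $\grk_kG=\grk_kG'+1$. As $G'/G\simeq\Gm$, every $G'$-torsor comes from a $G$-torsor. We have $G_\gen=\SL_1(\mathcal A)/\mu_m$. There are division algebras of degree $n$ and exponent $m$ over suitable fields, so $\mathcal A$ is a division algebra by Lemma \ref{le:spec}(b). By the same lemma $\grk_kG'$ can be computed in $\GL_1(\mathcal A)/\mu_m$. The diagonalizable subgroups of largest dimension of that group are the products $D\cdot\Gm$, where $Z\subseteq D\subseteq G_\gen$ is diagonalizable, and $\tau(D\cdot\Gm)=\rank D/Z$. So it suffices to prove $\rank D=\rank D/Z+1$ for all such $D$.

Let $\mu_\ell\subseteq D/Z\subseteq\PGL_1(\mathcal A)$ with $\ell$ prime. Then $\ell\mid n$, and hence $\ell^2\mid n$. Over $\bar K$ a generator of $\mu_\ell$ lifts to a matrix $x$ with $x^\ell=1$. Let $n_1,\dots,n_\ell$ be the multiplicities of the $\ell$-th roots of unity as eigenvalues of $x$. The component of degree zero of $\mathcal A$ has dimension $\sum n_i^2=n^2/\ell$. This forces $n_i=n/\ell$ for all $i$, and so $\det x=1$. Thus every element of order $\ell$ of $(D/Z)(\bar K)$ lifts to an element of order $\ell$ of $D(\bar K)$. It follows that $\tau_\ell(D)=\tau_\ell(D/Z)+1$ for all primes $\ell\mid n$. For the other primes $\tau_\ell(D)=\tau_\ell(D/Z)=0$.
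\end{proof}

\begin{prop}
Let $p\ne\ell$ be primes, and assume that $k$ contains a primitive $p$-th root of unity. If all central simple algebras of degree $p$ over all extensions of $k$ are cyclic, then $\grk_k\PGL_p=2$ and $\edim_k(\PGL_p\times\mu_\ell)=\edim_k\PGL_p$. Otherwise $\grk_k\PGL_p=0$ and $\edim_k(\PGL_p\times\mu_\ell)=\edim_k\PGL_p+1$.
\end{prop}
\begin{proof}
Let $\mathcal A$ be a division algebra of degree $p$ over $L$. If $\PGL_1(\mathcal A)$ has a nontrivial diagonalizable subgroup, then it contains $\mu_p$. Let $x\ne0$ be homogeneous of degree $1$ for the corresponding grading. The graded subfield $L(x)$ has dimension $p$ and has $p$ nonzero components. So $x^p\in L$, and $\mathcal A$ is cyclic. Conversely, if $\mathcal A$ is cyclic, then it is a symbol algebra and $\PGL_1(\mathcal A)$ contains $\mu_p^2$. The generic algebra is a division algebra, so the claims follow from Lemma \ref{le:spec}(b) and Corollary \ref{cor:prod}.
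\end{proof}
The first case holds for $p=2,3$, and for $p=5$ by a recent result of Belmans and Van den Bergh \cite{BV}.

For the large exceptional groups the center gives the correct answer. The proof uses the scarcity of subgroups in their generic forms, a phenomenon studied by Garibaldi and Gille \cite{GG}.
\begin{prop}
Let $G$ be split and simply connected of type $F_4$, $E_6$, $E_7$ or $E_8$. Then for every finite diagonalizable group $A$ we have
$$\edim_k(G\times A)=\edim_kG+\rank(Z(G)\times A)-\rank Z(G).$$
\end{prop}
\begin{proof}
By Corollary \ref{cor:prod} it suffices to show that the diagonalizable subgroups of $G_\gen$ are central. For this we may assume $k=\bar k$. A noncentral one would contain a noncentral $K$-point of finite order. As $G$ has only finitely many conjugacy classes of elements of a given order, this point is an equivariant rational map from $V$ to one conjugacy class. So $E_\gen$ reduces to the centralizer $C$ of a noncentral semisimple element.

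We may assume that $C$ is maximal among such centralizers. It is connected, and its Dynkin diagram is a proper subdiagram of the extended diagram of $G$. By Grothendieck's theorem the torsion index of a connected reductive group is the greatest common divisor of the degrees of the splitting fields of a generic torsor, and the corresponding number for any other torsor divides it. Its prime divisors are the torsion primes. For the four groups $G$ it equals $6$, $6$, $12$ and $2880$, respectively; see \cite{To} for these facts. Hence this number divides the torsion index of $C$.

The extended diagrams show that this is impossible. In $F_4$ and $E_6$ the group $C$ has at most one torsion prime: the types are $B_4$, $C_3A_1$, $A_2^2$, respectively $D_5$, $A_5A_1$, $A_2^3$. In $E_7$ the same holds for the types $A_7$, $D_6A_1$ and $A_5A_2$, and the Levi subgroup of type $E_6$ has torsion index $6$. In $E_8$ the torsion prime $5$ occurs only for the type $A_4^2$, which has no other torsion prime.
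\end{proof}
\begin{exa}
Gu, Ofek and Yu \cite[Theorem 1.1]{GOY} show that the split simply connected group $E_7$ has essential dimension $11$. Hence $\edim_k(E_7\times\mu_3^n)=10+n$ for all $n\ge1$.
\end{exa}

\section{Normal $p$-subgroups and torsion primes}
\label{sec:wild}
It is natural to hope that \eqref{eq:new} holds for all algebraic groups over all fields, or at least that \eqref{eq:old} holds for all finite groups. Both statements are false. We write $C_n$ for the constant cyclic group of order $n$.
\begin{theorem}
\label{th:wild}
Let $k$ be algebraically closed of characteristic $p>0$.
\begin{enumerate}
\item[(a)] For every $n\geq 1$ there is a finite group $G$ with an abelian direct factor $H$ of order prime to $p$ such that
$$\edim_kG-\rank Z(G,k)\le1,\qquad\edim_kG/H-\rank Z(G/H,k)\ge n.$$
\item[(b)] If $p=2$, then $\edim_k(C_2\times C_3^n)$ equals $1,2,2$ for $n=0,1,2$.
\item[(c)] If $p=2$, then \eqref{eq:new} fails for $G=\PGL_2\times\mu_3^3$ and $H=\mu_3^3$.
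\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $q>2$ be a power of $p$, let $\Gamma=\FFF_q\rtimes\FFF_q^*$, and let $\ell\nmid q(q-1)$ be a prime. Put $H=\mu_\ell^n$ and $G=\Gamma^n\times H$. The group $G/H$ has trivial center and contains $\mu_{q-1}^n$, which gives the second inequality. The group $G$ acts linearly and faithfully on variables $x_i,y_i,z_i$, $1\le i\le n$, by
$$x_i\mapsto x_i+\alpha_iy_i,\quad y_i\mapsto\beta_iy_i,\quad z_i\mapsto\zeta_iz_i\qquad(\alpha_i\in\FFF_q,\ \beta_i\in\FFF_q^*,\ \zeta_i\in\mu_\ell).$$
Choose $e>0$ with $e\equiv1\pmod{q-1}$ and $\ell\mid e$. Put $u_i=y_iz_i$ and $s=\sum_ix_iu_i^e/y_i$. Then
$$u_i\mapsto\beta_i\zeta_iu_i,\qquad s\mapsto s+\sum_i\alpha_iu_i^e.$$
So $G$ acts faithfully on the subfield $k(s,u_1,\dots,u_n)$, and $\edim_kG\le n+1$. As $Z(G,k)=H$, the first inequality follows.

(b) We have $\edim_kC_2=1$ by Artin--Schreier theory. The group $\PGL_2(k)$ has no element of order $6$, so $\edim_kC_6\ge2$ by L\"uroth's theorem. It remains to prove $\edim_k(C_2\times C_3^2)\le2$. A torsor over $L$ is given by an Artin--Schreier class $a\in L$ and two Kummer classes $b_1,b_2\in L^*$. Consider the cubic surface
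$$w(x^2+xw+aw^2)=b_1z_1^3+b_2z_2^3.$$
The partial derivatives are $w^2$, $x^2+aw^2$, $b_1z_1^2$ and $b_2z_2^2$, so the surface is smooth. It contains the $L$-point $w=z_1=z_2=0$. A smooth cubic surface with a rational point is unirational over any field, by Koll\'ar's theorem \cite{Ko}. Since $L$ is infinite, there is an $L$-point with $w=1$ and $z_1z_2\ne0$. Put $c_i=b_iz_i^3$. Then the torsor is also given by $c_1+c_2$ and $c_1,c_2$, so it descends to $k(c_1,c_2)$.

(c) Every quaternion algebra is a symbol $[a,b)$, so it comes from a torsor under $C_2\times\mu_2$. By (b),
$$\edim_kG\le\edim_k(C_2\times\mu_3^2)+\edim_k\mu_6=3\le\grk_kG.$$
On the other hand $\edim_k\PGL_2\ge2$ by Tsen's theorem. It therefore suffices to show $\grk_k\PGL_2\le1$. Otherwise the generic quaternion algebra would be graded by $(\ZZZ/2)^2$ with components of dimension one, by the observation opening section \ref{sec:simple}. Two homogeneous generators would commute up to a scalar with square $1$. In characteristic $2$ the algebra would then be commutative.
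\end{proof}
\begin{rem}
By Corollary \ref{cor:prod}, for admissible $G$ and a prime $\ell\neq\Chr k$ the function $n\mapsto\edim_k(G\times\mu_\ell^n)$ has the form $\max(a,b+n)$. The sequence $1,2,2$ in (b) is not of this form. So in characteristic $2$ no other choice of the numbers $\grk_{k,\ell}G$ makes that corollary true for all finite groups. We do not determine for which non-admissible groups \eqref{eq:new} remains valid.
\end{rem}

\begin{thebibliography}{SGA3}
\bibitem[BV]{BV} P.~Belmans, M.~Van den Bergh, \emph{Division algebras of degree 5 are cyclic}, arXiv:2612.05994.
\bibitem[BF]{BF} G.~Berhuy, G.~Favi, \emph{Essential dimension: a functorial point of view (after A.~Merkurjev)}, Doc. Math. \textbf{8} (2003), 279--330.
\bibitem[Bo]{Bo} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem[BT]{BT} A.~Borel, J.~Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I}, Invent. Math. \textbf{12} (1971), 95--104.
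\bibitem[BRV]{BRV} P.~Brosnan, Z.~Reichstein, A.~Vistoli, \emph{Essential dimension and algebraic stacks}, arXiv:math/0701903.
\bibitem[BR]{BR} J.~Buhler, Z.~Reichstein, \emph{On the essential dimension of a finite group}, Compositio Math. \textbf{106} (1997), 159--179.
\bibitem[CM]{CM} V.~Chernousov, A.~Merkurjev, \emph{Essential $p$-dimension of split simple groups of type $A_n$}, Math. Ann. \textbf{357} (2013), 1--10.
\bibitem[CGP]{CGP} B.~Conrad, O.~Gabber, G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.
\bibitem[GG]{GG} S.~Garibaldi, P.~Gille, \emph{Algebraic groups with few subgroups}, J. London Math. Soc. \textbf{80} (2009), 405--430.
\bibitem[GR]{GR} P.~Gille, Z.~Reichstein, \emph{A lower bound on the essential dimension of a connected linear group}, Comment. Math. Helv. \textbf{84} (2009), 189--212.
\bibitem[GOY]{GOY} S.~Gu, D.~Ofek, J.-K.~Yu, \emph{Essential $p$-dimension of split simple algebraic groups}, arXiv:2612.07539.
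\bibitem[Ka]{Ka} M.-c.~Kang, \emph{Essential dimensions of finite groups}, arXiv:math/0611673.
\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Unirationality of cubic hypersurfaces}, J. Inst. Math. Jussieu \textbf{1} (2002), 467--476.
\bibitem[KLS]{KLS} H.~Kraft, R.~L\"otscher, G.~W.~Schwarz, \emph{Compression of finite group actions and covariant dimension, II}, J. Algebra \textbf{322} (2009), 94--107.
\bibitem[L1]{Lo} R.~L\"otscher, \emph{Application of multihomogeneous covariants to the essential dimension of finite groups}, arXiv:0811.3852 (2008).
\bibitem[L2]{Lo2} R.~L\"otscher, \emph{Contributions to the essential dimension of finite and algebraic groups}, thesis, Universit\"at Basel, 2010.
\bibitem[Mc]{Mc} G.~McNinch, \emph{Nilpotent orbits over ground fields of good characteristic}, Math. Ann. \textbf{329} (2004), 49--85.
\bibitem[MT]{MT} G.~McNinch, D.~Testerman, \emph{Nilpotent centralizers and Springer isomorphisms}, J. Pure Appl. Algebra \textbf{213} (2009), 1346--1363.
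\bibitem[Of]{Of} D.~Ofek, \emph{Lower bounds on the essential dimension of reductive groups}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{59} (2026); arXiv:2411.03789.
\bibitem[RY]{RY} Z.~Reichstein, B.~Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J.~Koll\'ar and E.~Szab\'o, Canad. J. Math. \textbf{52} (2000), 1018--1056.
\bibitem[Se]{Se} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.
\bibitem[SGA3]{SGA} M.~Demazure, A.~Grothendieck, \emph{Sch\'emas en groupes II}, Lecture Notes in Math. 152, Springer, 1970.
\bibitem[SP]{SP} The Stacks Project Authors, \emph{The Stacks Project}.
\bibitem[St]{St} R.~Steinberg, \emph{Torsion in reductive groups}, Adv. Math. \textbf{15} (1975), 63--92.
\bibitem[To]{To} B.~Totaro, \emph{The torsion index of $E_8$ and other groups}, Duke Math. J. \textbf{129} (2005), 219--248.
\end{thebibliography}

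\end{document}
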